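\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tx}{\mathsf{Tx}}
\newcommand{\Rx}{\mathsf{Rx}}

\begin{document}

\title{Binary Fading Interference Channel with No CSIT:\\
A Short Proof and the Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inner and outer bounds of Vahid, Maddah-Ali,
Avestimehr and Zhu for the symmetric two-user Binary Fading Interference
Channel without channel state information at the transmitters. The converse
rests on one fact: the entropy of a randomly erased vector is a concave
function of the probability that a symbol survives. Fano's inequality bounds
each rate by values of two such functions, after which each of the weak,
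moderate and strong interference regimes takes a few lines. No auxiliary
channel is needed. For achievability, we send common and private codewords in
different time slots, so that the analysis consists of counting slots.

One more use of concavity gives a new outer-bound for the moderate regime,
where the earlier bounds did not meet. This bound is tight, and so the
capacity region is determined for all values of the two channel parameters.
\end{abstract}

\section{Introduction}

The capacity region of the two-user interference channel~\cite{Ahlswede} is
unknown in general. The Han--Kobayashi scheme~\cite{HK} comes within one bit
of it for Gaussian channels whose gains are known to the
transmitters~\cite{ETW}. Less is understood when the gains fade and there is
no channel state information at the transmitters (CSIT). The Binary Fading
Interference Channel (BFIC) of~\cite{VMA} is a basic model of this situation.
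Each link is on or off at random, and a receiver observes the sum modulo two
of the bits that reach it.

The one-sided version of this channel was studied by Aggarwal
\emph{et al.}~\cite{ASCP} and solved by Zhu and Guo~\cite{ZG}. Vahid,
Maddah-Ali, Avestimehr and Zhu~\cite{VMAZ} treated the symmetric two-sided
channel. They found the capacity region under weak and strong interference,
and gave inner and outer bounds under moderate interference. Their converse
passes to a five-state contracted channel by a Correlation Lemma, and then
applies a Conditional Entropy Leakage Lemma within a separate chain of entropy
inequalities for each of the weak and moderate regimes. The moderate regime
also needs a random splitting of one state, and the converse of~\cite{ZG}.
Zhu~\cite{Zhu} extended the outer-bound to layered erasure channels, using a
Marton-type expansion and again the converse of~\cite{ZG}. For the BFIC with
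moderate interference, that work improves the outer region but not the
sum-rate bound, and it leaves the capacity open.

In this paper, we prove the bounds of~\cite{VMAZ} directly on the original
channel. To each transmitter we attach one function of a real variable, the
average entropy of its codeword on a random set of time slots of density $p$.
This function is concave, and each rate is bounded by values of the two
functions at four points. Everything else in the converse is arithmetic with
these values. In particular, we use no result of~\cite{VMAZ,ZG,Zhu}.
Comparing three of the four points also gives the bound that was missing in the
moderate regime. It shows that the sum-rate achieved there in~\cite{VMAZ} is
optimal. To our knowledge, this bound and the resulting capacity region are
new.

The tools themselves are known. The concavity is the monotonicity of EXIT
functions on erasure channels, and we prove it by the usual derivative
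formula~\cite{AKtB,MMRU}. Splitting the output entropy according to the channel
state is also the opening step in~\cite{VMAZ}, and a related step appears
in~\cite{Zhu}. Our scheme for the moderate regime is of Han--Kobayashi type,
and the idea that the users take turns sending private information comes
from~\cite{VMAZ}. That paper superposes biased codewords, following the
rate-splitting of~\cite{GRUW}. We instead stagger unbiased codewords in time,
a device familiar from~\cite{Rimoldi,WKCPS}.

Section~\ref{sec:problem} fixes the model and Section~\ref{sec:main} states the
results. The converse is proved in Section~\ref{sec:converse} and
achievability in Section~\ref{sec:ach}. Section~\ref{sec:concl} concludes.

\section{Problem Setting}\label{sec:problem}

For $i=1,2$, write $\bar i=3-i$. At time $t$, transmitter $\Tx_i$ sends a bit
$X_i[t]$ and receiver $\Rx_i$ observes
\begin{equation}
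Y_i[t]=G_{ii}[t]X_i[t]\oplus G_{\bar i i}[t]X_{\bar i}[t].
\end{equation}
The gains are Bernoulli variables, independent across links and time. A direct
gain $G_{ii}[t]$ equals $1$ with probability $p_d$, and a cross gain
$G_{\bar i i}[t]$ equals $1$ with probability $p_c$. We write $G^n$ for all the
gains in a block of length $n$.

The message $W_i$ is uniform on a set of size $\lceil 2^{nR_i}\rceil$, and
$W_1,W_2,G^n$ are independent. No CSIT means that $X_i^n$ is a function of
$W_i$ alone. Thus $X_1^n,X_2^n,G^n$ are independent. Receiver $\Rx_i$ estimates
$W_i$ from $Y_i^n$ and the gains of its two incoming links. A pair $(R_1,R_2)$
is achievable if both average error probabilities can be made to vanish as
$n\to\infty$. The closure of the set of such pairs is the capacity region
$\mathcal C(p_d,p_c)$. It is convex, by time-sharing.

If $p_dp_c=0$, then either the direct links or the cross links are absent, and
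$\mathcal C=[0,p_d]^2$. From now on $p_dp_c>0$. A time slot in which a given
receiver hears anything is of one of three kinds:
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
the receiver hears & set of slots & probability\\
\hline
only the interfering bit & $A$ & $a=p_c(1-p_d)$\\
only the desired bit & $B$ & $b=p_d(1-p_c)$\\
the sum of the two bits & $M$ & $m=p_dp_c$\\
\hline
\end{tabular}
\end{center}
As in~\cite{VMAZ}, let $\beta=(p_d-p_c)/(p_dp_c)$. Then
\begin{equation}\label{eq:points}
b=a+\beta m,\qquad p_c=a+m,\qquad p_d=b+m=a+(1+\beta)m .
\end{equation}
Note also that $a+b+m=p_d+a=p_d+p_c-p_dp_c$.

\section{Main Results}\label{sec:main}

The three interference regimes are as follows.
\begin{itemize}
\item Regime I (weak): $p_c\le p_d/(1+p_d)$, that is, $\beta\ge1$.
\item Regime II (moderate): $p_d/(1+p_d)\le p_c\le p_d$, that is,
$0\le\beta\le1$.
\item Regime III (strong): $p_d\le p_c$, that is, $\beta\le0$.
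\end{itemize}
The first two theorems are the main results of~\cite{VMAZ}.

\begin{theorem}[Inner-bound]\label{thm:inner}
The region $\mathcal C(p_d,p_c)$ contains the pair with $R_1=R_2$ whose sum is
\begin{itemize}
\item in Regime I, $2p_d(1-p_c)$;
\item in Regime II,
\begin{equation}\label{eq:sum}
p_d+p_c-p_dp_c+\frac{p_d-p_c}{2}\,C_\delta^*,\qquad\text{where}\quad
C_\delta^*=\frac{p_dp_c-(p_d-p_c)}{p_dp_c-(p_d-p_c)/2};
\end{equation}
\item in Regime III, $\min\{2p_d,\;p_d+p_c-p_dp_c\}$.
\end{itemize}
\end{theorem}

The statement in~\cite{VMAZ} omits the minimum with $2p_d$ in Regime III. It is
needed because $R_i\le p_d$, as the example $p_d=1/4$, $p_c=1$ shows.

\begin{theorem}[Outer-bound]\label{thm:outer}
For $i=1,2$, every $(R_1,R_2)\in\mathcal C(p_d,p_c)$ satisfies
$0\le R_i\le p_d$ and
\begin{itemize}
\item in Regime I,
\begin{equation}\label{eq:outI}
R_i+\beta R_{\bar i}\le\beta p_d+p_c-p_dp_c;
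\end{equation}
\item in Regime II,
\begin{align}
R_1+R_2&\le 2p_c,\label{eq:outIIa}\\
R_i+\frac{p_d}{p_c}R_{\bar i}&\le\frac{p_d}{p_c}\,(p_d+p_c-p_dp_c);
\label{eq:outIIb}
\end{align}
\item in Regime III,
\begin{equation}\label{eq:outIII}
R_1+R_2\le p_d+p_c-p_dp_c .
\end{equation}
\end{itemize}
\end{theorem}

The same proof gives the exact region.

\begin{theorem}[Capacity region]\label{thm:cap}
Let $\kappa=\beta$ in Regime I, $\kappa=1+\beta-\beta^2$ in Regime II, and
$\kappa=1$ in Regime III. Then $\mathcal C(p_d,p_c)$ is the set of pairs with
\begin{equation}\label{eq:cap}
0\le R_i\le p_d,\qquad
R_i+\kappa R_{\bar i}\le\kappa p_d+p_c-p_dp_c,\qquad i=1,2.
\end{equation}
In every regime, the sum-rate in Theorem~\ref{thm:inner} is the sum-capacity.
\end{theorem}

In Regimes I and III, Theorem~\ref{thm:cap} is due to~\cite{VMAZ}. For an
example in Regime II, take $p_d=1$ and $p_c=2/3$. The results
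of~\cite{VMAZ,Zhu} place the sum-capacity between $10/9$ and $6/5$.
Theorem~\ref{thm:cap}, with $\kappa=5/4$, shows that it is $10/9$.

\section{Converse}\label{sec:converse}

Here we prove Theorem~\ref{thm:outer} and the converse part of
Theorem~\ref{thm:cap}. Take a sequence of codes achieving $(R_1,R_2)$, and
consider the code of length $n$.

\subsection{Key Lemmas}

For $S\subseteq\{1,\dots,n\}$, let $H_i(S)$ be the entropy of
$(X_i[t])_{t\in S}$. Let $S_p$ be a random set that contains each slot
independently with probability $p$, and define
\begin{equation}
f_i(p)=\frac1n\,\E\,H_i(S_p),\qquad 0\le p\le1 .
\end{equation}

\begin{lemma}[Concavity]\label{lem:concave}
The function $f_i$ is concave, with $f_i(0)=0$ and $0\le f_i'\le1$. In
particular, $f_i(p)\le p$.
\end{lemma}

\begin{proof}
Clearly $f_i(0)=0$. If each slot is given its own inclusion probability, the
expected entropy is affine in each of these $n$ probabilities. Summing the $n$
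partial derivatives at $(p,\dots,p)$ gives
\begin{equation}
f_i'(p)=\frac1n\sum_{t=1}^n
\E\big[H_i(S_p\cup\{t\})-H_i(S_p\setminus\{t\})\big].
\end{equation}
The bracket is the conditional entropy of the bit $X_i[t]$ given the bits
indexed by $S_p\setminus\{t\}$. It lies in $[0,1]$ and does not increase when
$S_p$ grows. We may take $S_p=\{t:U_t\le p\}$ with $U_t$ independent and
uniform on $[0,1]$. Then $S_p$ grows with $p$, so $f_i'$ is nonincreasing.
\end{proof}

\begin{remark}
The Conditional Entropy Leakage Lemma of~\cite{VMAZ} compares the slopes of two
chords of such a function with a common left endpoint.
\end{remark}

\begin{lemma}[Rate bounds]\label{lem:rates}
There is a sequence $\epsilon_n\to0$ such that $r_i=R_i-\epsilon_n$ satisfies,
for $i=1,2$,
\begin{align}
r_i&\le f_i(p_d),\label{eq:A}\\
r_i&\le m+f_i(b)+f_{\bar i}(a)-f_{\bar i}(p_c).\label{eq:B}
\end{align}
\end{lemma}

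\begin{proof}
Fano's inequality gives $n(R_i-\epsilon_n)\le I(X_i^n;Y_i^n\mid G^n)$ with
$\epsilon_n\to0$. Fix the value of $G^n$. This fixes the sets $A,B,M$ at
$\Rx_i$ and leaves the law of the two independent inputs unchanged. For these
fixed gains,
\begin{align*}
I(X_i^n;Y_i^n)&\overset{(a)}\le I(X_i^n;Y_i^n\mid X_{\bar i}^n)
=H_i(B\cup M),\\
I(X_i^n;Y_i^n)&\overset{(b)}=H(Y_i^n)-H_{\bar i}(A\cup M)
\overset{(c)}\le |M|+H_i(B)+H_{\bar i}(A)-H_{\bar i}(A\cup M).
\end{align*}
Here $(a)$ and $(b)$ use the independence of the inputs. Step $(c)$ holds
because $Y_i^n$ consists of $|M|$ bits on $M$, of $X_i$ on $B$, of
$X_{\bar i}$ on $A$, and of zeros elsewhere. Now average over $G^n$. We have
$\E|M|=nm$, and the sets $A$, $B$, $A\cup M$, $B\cup M$ are distributed as
$S_a$, $S_b$, $S_{p_c}$, $S_{p_d}$ respectively.
\end{proof}

\subsection{Deriving the Outer-bounds}

It suffices to prove each bound for $(r_1,r_2)$ and let $n\to\infty$. By
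symmetry, one ordering of the users is enough. Since $f_i(p)\le p$,
inequality~\eqref{eq:A} gives $r_i\le p_d$, and \eqref{eq:B} gives
\begin{equation}\label{eq:crude}
r_1+f_2(p_c)\le m+b+a=p_d+p_c-p_dp_c .
\end{equation}

When $\beta\ge0$, it is convenient to move the origin to $a$ and use $m$ as the
unit. Put
\[
s_i=\frac{r_i-a}{m},\qquad h_i(x)=\frac{f_i(a+mx)-f_i(a)}{m},
\qquad 0\le x\le1+\beta .
\]
By Lemma~\ref{lem:concave}, $h_i$ is concave, $h_i(0)=0$ and $h_i(x)\le x$.
Using \eqref{eq:points} and $f_i(a)\le a$, Lemma~\ref{lem:rates} yields
\begin{align}
s_i&\le h_i(1+\beta),\label{eq:A2}\\
s_i&\le 1+h_i(\beta)-h_{\bar i}(1).\label{eq:B2}
\end{align}
In these units, the weighted bound $r_1+\kappa r_2\le\kappa p_d+a$
of~\eqref{eq:cap} reads
\begin{equation}\label{eq:goal}
s_1+\kappa s_2\le\kappa(1+\beta).
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Regime I:} $\beta\ge1$. Concavity gives
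$h_i(\beta)\le\beta h_i(1)$, so \eqref{eq:B2} implies
$s_i\le1+\beta h_i(1)-h_{\bar i}(1)$. Therefore
\[
s_1+\beta s_2\le1+\beta+(\beta^2-1)h_2(1)\le\beta(1+\beta).
\]
This is \eqref{eq:goal} with $\kappa=\beta$, which is \eqref{eq:outI}.

\medskip
\noindent$\bullet$ \textbf{Regime II:} $0\le\beta\le1$, so that
$b\le p_c\le p_d$. Since $f_i(b)\le f_i(p_c)$ and $m+f_{\bar i}(a)\le p_c$,
inequality~\eqref{eq:B} gives $r_i\le p_c+f_i(p_c)-f_{\bar i}(p_c)$. Adding
over $i$ proves \eqref{eq:outIIa}. Concavity and \eqref{eq:A} give
$f_2(p_c)\ge\frac{p_c}{p_d}f_2(p_d)\ge\frac{p_c}{p_d}r_2$. Substituting this in
\eqref{eq:crude} proves \eqref{eq:outIIb}.

For the new bound, observe that $1=\beta\cdot\beta+(1-\beta)(1+\beta)$. Hence
concavity and \eqref{eq:A2} give
\[
h_i(1)\ge\beta h_i(\beta)+(1-\beta)h_i(1+\beta)
\ge\beta h_i(\beta)+(1-\beta)s_i .
\]
Substituting in \eqref{eq:B2}, we obtain
\begin{align*}
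s_1+(1-\beta)s_2&\le1+h_1(\beta)-\beta h_2(\beta),\\
s_2+(1-\beta)s_1&\le1+h_2(\beta)-\beta h_1(\beta).
\end{align*}
Add $\beta$ times the first line to the second, and use $h_2(\beta)\le\beta$:
\[
s_1+(1+\beta-\beta^2)s_2\le1+\beta+(1-\beta^2)h_2(\beta)
\le(1+\beta-\beta^2)(1+\beta).
\]
This is \eqref{eq:goal} with $\kappa=1+\beta-\beta^2$.

\medskip
\noindent$\bullet$ \textbf{Regime III:} $p_d\le p_c$. Now
$f_2(p_c)\ge f_2(p_d)\ge r_2$, so \eqref{eq:crude} gives \eqref{eq:outIII}.
This is the weighted bound in \eqref{eq:cap} with $\kappa=1$, and the converse
is complete.

\begin{remark}
The one-sided bound that~\cite{VMAZ} takes from~\cite{ZG} in Regime II is
$R_i+(1+\beta)R_{\bar i}\le(1+\beta)p_d+a$. It follows from \eqref{eq:cap} by
adding $\beta^2R_{\bar i}\le\beta^2p_d$.
\end{remark}

\section{Achievability}\label{sec:ach}

We now show that the region \eqref{eq:cap} is achievable, and that its largest
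symmetric point is the one in Theorem~\ref{thm:inner}. Since the region is
convex and symmetric, that point maximizes the sum-rate.

All codebooks consist of independent uniform bits. We show that the error
probabilities, averaged over codebooks, vanish, so that good deterministic
codes exist. A wrong codeword agrees with the transmitted one on $N$ given
slots with probability $2^{-N}$. The union bound therefore gives the usual rule
for erasure decoding:
\begin{itemize}
\item[(E)] Suppose that a receiver knows a codeword on a set of slots that
depends only on the gains, and that the size of this set divided by $n$ tends
to $\nu$ in probability. Then it can decode the codeword if the rate is less
than $\nu$.
\end{itemize}
We call $\nu$ the density of the set. Rates are always normalized by the full
block length $n$, and a message of rate zero needs no decoding. We describe
$\Rx_1$ only; $\Rx_2$ acts symmetrically.

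\subsection{Weak and Strong Interference Regimes}

Let each transmitter use a single codebook. Receiver $\Rx_1$ finds a pair of
codewords that reproduces $Y_1^n$ and outputs the message of the first. This is
the standard simultaneous nonunique decoder~\cite{EGK}. Separate the pairs with
a wrong first message according to whether the second message is right or
wrong. Given the gains, the error probability is then at most
\[
2^{nR_1-|B\cup M|}+2^{n(R_1+R_2)-|A\cup B\cup M|}.
\]
By the law of large numbers, the two sets have densities $p_d$ and $p_d+a$.
Hence, in every regime, $\mathcal C$ contains all pairs with
\begin{equation}\label{eq:pentagon}
0\le R_1,R_2\le p_d,\qquad R_1+R_2\le p_d+a .
\end{equation}
In Regime III this is the whole region \eqref{eq:cap}, and its largest
symmetric sum-rate is $\min\{2p_d,p_d+a\}$.

In Regimes I and II we have $a\le p_d$ and $\kappa\ge1$. The region
\eqref{eq:cap} is then the convex hull of $(0,0)$, $(p_d,0)$, $(0,p_d)$,
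$(p_d,a)$, $(a,p_d)$ and $(R^*,R^*)$, where
\begin{equation}\label{eq:Rstar}
R^*=\frac{\kappa p_d+a}{1+\kappa}=p_d-\frac{1+\beta}{1+\kappa}\,m .
\end{equation}
The first five points satisfy \eqref{eq:pentagon}, so only the last remains. In
Regime I, $R^*=p_d-m=b=p_d(1-p_c)$. Each receiver attains this rate by applying
(E) on its set $B$, that is, by treating interference as erasure.

\subsection{Moderate Interference Regime}

Let
\begin{equation}\label{eq:theta}
\theta=\frac{1-\beta}{2-\beta}\in\Big[0,\frac12\Big],
\qquad\text{so that}\qquad 1-2\theta=\beta(1-\theta).
\end{equation}
Since $1+\kappa=(1+\beta)(2-\beta)$ and $1-\theta=1/(2-\beta)$,
equation~\eqref{eq:Rstar} becomes
\[
R^*=p_d-(1-\theta)m=(1-\theta)b+\theta p_d .
\]
Choose two disjoint sets $T_1,T_2$ of $\lfloor\theta n\rfloor$ slots each.
Transmitter $\Tx_i$ sends a private codeword in the slots of $T_i$, and a
common codeword in all the other slots. For a fixed $\eta\in(0,1)$, the private
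rate is $(1-\eta)\theta p_d$ and the common rate is $(1-\eta)(1-\theta)b$.
Receiver $\Rx_1$ applies (E) three times.
\begin{enumerate}
\item It reads its own common codeword on $B\setminus T_1$, which has density
$(1-\theta)b$. It decodes this codeword and cancels it.
\item It can now read the common codeword of $\Tx_2$ on $A\setminus T_2$ and on
$M\setminus(T_1\cup T_2)$. By \eqref{eq:theta} and \eqref{eq:points}, the total
density is
\[
(1-\theta)a+(1-2\theta)m=(1-\theta)(a+\beta m)=(1-\theta)b .
\]
It decodes and cancels this codeword too.
\item During $T_1$, transmitter $\Tx_2$ sends only its common codeword, so no
interference is left there. The receiver reads its private codeword on
$(B\cup M)\cap T_1$, which has density $\theta p_d$, and decodes it.
\end{enumerate}
The three sets depend only on the gains. A first error at any step requires a
wrong codeword to agree with the transmitted one on the corresponding set, and
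each of these three events has vanishing probability. Each user thus achieves
the rate $(1-\eta)R^*$. Letting $\eta\to0$ gives $(R^*,R^*)\in\mathcal C$.

Finally, $C_\delta^*=2\theta$ and $p_d+a=2b+(1-\beta)m=2b+(2-\beta)\theta m$.
So the sum-rate in \eqref{eq:sum} equals
\[
p_d+a+\beta\theta m=2(b+\theta m)=2R^* .
\]
This completes the proofs of Theorems~\ref{thm:inner} and~\ref{thm:cap}.

\section{Conclusion}\label{sec:concl}

The converse for the symmetric BFIC with no CSIT follows from two rate bounds
and the concavity of entropy under random erasure. Together with a scheme
analyzed by counting slots, this recovers the bounds of~\cite{VMAZ} and closes
the gap in the moderate regime. We have treated only the symmetric channel with
one layer. It is natural to ask whether the same comparison also sharpens the
bounds of~\cite{Zhu} for asymmetric and layered channels.

\end{document}
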